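# Nonparametric identification of direct effects in clustered observational studies with selection on unmeasured cluster quality

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a clustered observational study (COS), treating a school or hospital can change who enrolls there. Existing methods remove this differential selection by adjusting for cluster composition. They require that no unmeasured feature of a cluster confounds composition and outcomes, and that peers act through a known summary. We show that the direct effect of treatment is identified without either requirement when covariate records from one pre-treatment cohort are available. Unmeasured cluster quality may affect enrollment, outcomes, and peer effects arbitrarily. The new assumptions concern only enrollment, and they have testable implications. With one proxy per unit, the result extends to units whose response to treatment depends on unmeasured traits. We then determine how much differential selection can be corrected in large clusters. With $m$ clusters, $T$ earlier cohorts, and selection of strength $\kappa\log m$, we derive the exact exponent of the minimax error. Consistent estimation is possible for $\kappa<2\tanh(\eta)/\eta$, where $\cosh\eta=1+1/T$, and impossible for larger $\kappa$. The threshold is 1.315 with one earlier cohort, against 2 for an analyst who knows every cluster's expected intake.

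*Keywords:* Causal inference, Identification, Clustered observational study, Peer effects, Minimax estimation

## 1 Introduction

A program given to whole schools or hospitals can change outcomes in two ways. It can act on the people who are there, and it can change which people are there. Ye, Westling, Page and Keele (2022) call the second channel *differential selection*, a form of allocational interference (Ogburn and VanderWeele, 2014). Policy makers need the two channels separated, since gains from attracting stronger students disappear once every school has the program. The separation is difficult because people choose clusters using information that the analyst lacks. We begin with two examples.

### 1.1 Education

Suppose a turnaround program attracts high-achieving students, and that good teaching attracts them too. Consider a treated school and a control school with the same intake. The control school recruited that intake without the program, so it probably has better teachers. Matching on composition therefore creates imbalance in teaching quality, even if the program was randomized. Not matching credits the program with the effect of better peers.

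### 1.2 Health Services Research

Sicker patients may seek out hospitals with Magnet nursing certification (Huang et al., 2025), or be referred to university-trained surgeons (Ye et al., 2022). Referrals also depend on skill, which claims data do not record. Skill may interact with case mix and volume, so an additive provider effect need not capture it. In both fields, however, administrative files often record who used each cluster in earlier years.

### 1.3 Clustered Observational Studies

Ye et al. (2022) identify the direct effect when peers act through known aggregates and treatment is ignorable given those aggregates and baseline covariates. Later work on the COS design has developed weighting under ignorability (Ben-Michael et al., 2023) and sensitivity analyses for its failure (Huang et al., 2025; Strezhnev, 2026). Altonji and Mansfield (2018) allow sorting on unobservables in a linear model. In mediation analysis, unmeasured mediator-outcome confounding has been handled with bounds (Ding and VanderWeele, 2016), partially linear outcome models (Sun and Ye, 2023), and pairs of proxies (Dukes et al., 2023).

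In this paper, we obtain point identification with no outcome model and no restriction on the dimension of the cluster-level confounder. First, we characterize when adjustment for composition is valid (Proposition 1). Second, we give a closed-form weight that identifies the direct effect from an earlier cohort (Theorem 1), and we relax three of its assumptions in turn (Theorem 2, Propositions 2 and 3). Third, we determine the statistical limits of the problem (Theorem 3). To our knowledge, these results are new.

Several ideas come from earlier work. Hoxby (2000) used chance variation between cohorts to estimate peer effects, in regressions with additive school effects. With nonseparable fixed effects, average effects are in general only bounded (Chernozhukov et al., 2013). Rosenbaum (2006) and Arkhangelsky and Imbens (2022) remove a latent variable by modeling assignment and conditioning on a sufficient statistic, and theirs is the approach closest to ours. Our weight is an unbiased estimate of the mediator probability ratio of Hong (2010), that is, an explicit treatment bridge function (Cui et al., 2024). It rests on the Poisson identity used by Good and Toulmin (1956). Theorem 3 draws on Carleman's formula (Aizenberg, 1993), on complex-analytic bounds for extrapolation (Batenkov et al., 2019; Polyanskiy and Wu, 2019), and on Hermite-function lower bounds (Kim, 2014).

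## 2 COS Framework

### 2.1 A Target Trial with Informed Selection

We extend target trial 2(b) of Ye et al. (2022). Clusters first enroll units for $T$ periods without treatment. Treatment is then assigned. Finally, a new cohort chooses clusters, knowing both the assignments and features of the clusters that the analyst does not see. Outcomes are needed only for the new cohort.

### 2.2 Notation

We observe $m$ independent and identically distributed clusters, and we usually omit the cluster index. A cluster has a treatment $A\in\{0,1\}$ and a *state* $Z$ in an arbitrary standard Borel space. The state includes the measured covariates $W$ along with unmeasured quality and cluster-level shocks. A unit has measured covariates $X$ and unmeasured traits $U$.

A *roster* is a finite collection of pairs $(X_i,U_i)$. Let $R(0)$ and $R(1)$ be the rosters that a cluster would enroll under control and treatment. Let $R(*)$ be the roster it would enroll if units were blinded to the assignments. The realized roster is $R=R(A)$, with size $|R|$ and measured part $R^X$. The pooled roster $R'$ of the earlier periods is the *archive*.

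The cluster's outcome, for example the sum or mean of its units' outcomes, is
$$Y=g(A,R,Z),\qquad |g|\le C(1+|R|).$$
The function $g$ is otherwise arbitrary. Peer effects may take any form, act through $U$, and interact with treatment and quality. We observe $(W,A,Y)$ and the measured parts of $R$ and $R'$.

For $a\in\{0,1\}$ and $s\in\{0,1,*\}$, define
$$\psi(a,s\mid W)=E[g(a,R(s),Z)\mid W],\qquad \psi(a,s)=E\,\psi(a,s\mid W),\qquad \tau_s=\psi(1,s)-\psi(0,s).$$
Then $\tau_0$ and $\tau_1$ are the natural direct effects, and $\tau_*$ is the effect in a blinded trial. The estimand of Ye et al. (2022) is the effect per unit with membership held at its observed value. When $Y$ is the sum of unit outcomes, it is
$$\frac{E[g(1,R,Z)-g(0,R,Z)]}{E|R|}.\tag{1}$$

## 3 Identification

### 3.1 Assumptions

**Assumption 1 (Treatment assignment).** $P(A=a\mid Z)=e_a(W)\ge c_0>0$ for $a=0,1$.

**Assumption 2 (Selection).** Given $(Z,A)$, and for each $s$, the rosters $R(s)$ and $R'$ are independent Poisson processes with intensities
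$$\rho_s(x,W)\,\lambda_Z(dx,du)\qquad\text{and}\qquad T\,\lambda_Z(dx,du).$$
Here $\rho_0,\rho_1>0$ are unknown, $\rho_*=1$, and the total intensities are bounded.

Assumption 1 holds by design in a cluster randomized trial. In Assumption 2, the measure $\lambda_Z$ is the cluster's expected intake without treatment. It is unknown, and it may be related to the cluster's outcome function in any way. The assumption requires that units arrive independently and that a cluster's appeal is stable across cohorts. It also requires that the proportional response to treatment depends only on measured covariates, and that treatment is not assigned in reaction to chance fluctuations in the archive.

Logit choice motivates this form. Let units arrive as a Poisson process and choose cluster $j$ with probability proportional to $\exp\{v_j(x)+A_jb(x)\}$, where the functions $v_j$ are arbitrary and unobserved. Given all states and treatments, the rosters are independent Poisson processes, with
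$$\rho_a(x)=e^{ab(x)}\,\frac{\sum_l e^{v_l(x)}}{\sum_l e^{v_l(x)+A_lb(x)}}.$$
Assumption 2 treats this market-wide ratio as fixed, as it is in a large market. The simulations of Ye et al. (2022) use this choice rule with $v_j$ determined by $W_j$. If every cluster is treated, or none is, then $\rho=1$. Under logit choice, $\tau_*$ is therefore also the effect of treating all clusters rather than none.

### 3.2 Adjustment for the Current Roster

Fix $a\ne s$ in $\{0,1\}$. The richest adjustment for composition conditions on all of $R^X$:
$$\psi_{\rm adj}(a,s\mid W)=E\{E(Y\mid A=a,W,R^X)\mid A=s,W\}.$$
Let $D=\int(\rho_s-\rho_a)\,d\lambda_Z$ be the change in the cluster's expected enrollment.

**Proposition 1.** *Suppose Assumptions 1 and 2 hold.*

*(i) If $D$ is almost surely a function of $W$, then $\psi_{\rm adj}(a,s\mid W)=\psi(a,s\mid W)$ for every $g$.*

*(ii) Otherwise, after an independent uniform variable is appended to $Z$, there are two bounded outcome functions that give the same law of $(W,A,R^X,Y)$ and opposite nonzero values of $\tau_s$.*

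All proofs are in the supplementary material. Adjustment is thus valid for all outcome functions exactly when treatment adds the same expected number of units to all clusters with the same $W$. A response proportional to unmeasured popularity violates this condition. No other analysis of these data can then succeed, even if $\rho_0$ and $\rho_1$ are known.

### 3.3 Identification with an Archive

Write $\rho_{s,i}=\rho_s(X_i,W)$ and define
$$\Omega_{as}=\prod_{i\in R}\frac{\rho_{s,i}}{\rho_{a,i}}\ \prod_{i\in R'}\Big(1-\frac{\rho_{s,i}-\rho_{a,i}}{T}\Big).\tag{2}$$

**Theorem 1.** *Suppose Assumption 2 holds for some $T>0$.*

*(i) Pool the units of $R$ and $R'$. Given $Z$, $A=a$, and the pooled roster, the units belong to $R$ independently, with odds $\rho_{a,i}/T$. Hence $\rho_0$ and $\rho_1$ are identified.*

*(ii) For every $g$, $a$, and $s$,*
$$E[Y\Omega_{as}\mid Z,A=a]=E[g(a,R(s),Z)\mid Z].$$

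*(iii) If Assumption 1 also holds, then $\psi(a,s\mid W)=E[Y\Omega_{as}\mid A=a,W]$. Hence $\tau_0$, $\tau_1$, $\tau_*$, and the estimand (1) are identified.*

The likelihood ratio between the two rosters is the first product in (2) times $e^{-D}$. All of its dependence on the unmeasured state passes through that factor. The second product is an exactly unbiased estimate of $e^{-D}$, however small the archive. We never need to learn the state of any cluster.

Part (i) also gives a specification test. After adjustment for $(A,W,X)$, cohort labels should show no clustering within any covariate group. Drifting catchment areas or cluster-specific responses would generally produce such clustering.

### 3.4 Relaxing the Selection Model

#### 3.4.1 Response that Depends on Unmeasured Traits

Theorem 1 lets $U$ affect outcomes, peers, and the choice among clusters, but not the response to treatment. Now let that response depend on a component $U^\circ$ of $U$, such as frailty. Suppose each unit has one recorded proxy $V$.

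**Assumption 3 (Proxy).** Assumption 2 holds with $\rho_s=\rho_s(x,u^\circ,W)$, and:

(i) Given $(Z,A,R,R')$, the proxies are independent with laws $K(\cdot\mid X_i,U_i^\circ,W)$, where $K$ is unknown.

(ii) There are bounded functions $q,q'$ of $(x,v,w)$ with $Kq=\rho_s/\rho_a$ and $Kq'=\rho_s-\rho_a$. Here $Kq$ is the mean of $q$ over the proxy.

(iii) Let $\ell$ range over bounded functions of $x$, $W$, and the recorded archive. If an integrable $\varphi(x,u^\circ,W)$ satisfies $E\int\varphi\,\ell(x,W,R')\,d\lambda_Z=0$ for all $\ell$, then $E\int|\varphi|\,d\lambda_Z=0$.

When $X$, $W$, and $U^\circ$ take finitely many values, two rank conditions for each $(x,w)$ imply (ii) and (iii). The proxy laws must be linearly independent across values of $U^\circ$. The clusters' vectors of expected counts by $U^\circ$ must not lie in a proper subspace.

Define the observable moments
$$M_a(q,\ell)=E\Big[\frac{1\{A=a\}}{e_a(W)}\sum_{i\in R}q_i\,\ell(X_i,W,R')\Big],\qquad M_*(q,\ell)=\frac1T E\sum_{i\in R'}q_i\,\ell(X_i,W,R'\setminus i).$$

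**Theorem 2.** *Under Assumptions 1 and 3, the equations*
$$M_a(q,\ell)=M_s(1,\ell),\qquad M_*(q',\ell)=M_s(1,\ell)-M_a(1,\ell)\qquad\text{for all }\ell\tag{3}$$
*have bounded solutions. Every bounded solution satisfies*
$$\psi(a,s\mid W)=E\Big[Y\prod_{i\in R}q_i\prod_{i\in R'}(1-q_i'/T)\ \Big|\ A=a,W\Big].$$

Proximal methods usually need two proxies. Here the other members of the cluster supply the second. Theorem 2 allows selection on unmeasured unit traits, unmeasured cluster quality, and unknown peer effects at the same time.

#### 3.4.2 Capacity Limits and Dependent Choices

For $\tau_*$, the Poisson form can be dropped.

**Proposition 2.** *Suppose Assumption 1 holds. Given $(Z,A)$, let $R(*)$ and $R'$ have the same arbitrary law $\nu_Z$. Let $R(a)$ be independent of $R'$, with density proportional to $r_a>0$ relative to $\nu_Z$, where $r_a$ depends only on $W$ and the measured part of the roster. Then*
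$$\psi(a,*\mid W)=E\big[Y\,r_a(R')/r_a(R)\mid A=a,W\big].$$
*The weight is identified. Given $(A=a,W)$, it is the density of the measured pair $(R',R)$ relative to that of $(R,R')$.*

This covers fixed cluster sizes and families who choose together. The cancellation is the one behind the exchange algorithm (Murray et al., 2006). The proof uses no property of rosters, so it applies to any mediator with such a baseline replicate.

#### 3.4.3 Cluster-Specific Response

Now let $\rho_a=\rho_a(x,Z)$ vary freely between clusters, and let $X$ take $p$ values. Suppose we also record covariates from $T\ge1$ further post-treatment periods. These form a roster $R''$ that, given $(Z,A=a)$, is an independent Poisson process with intensity $T\rho_a\lambda_Z$. Let $n_x,n_x',n_x''$ count the units with $X=x$ in $R,R',R''$. Put
$$\Omega^\circ=\prod_x\frac{n_x'!\;n_x''!}{(n_x'-n_x)!\,(n_x''+n_x)!}\Big(1-\frac1T\Big)^{n_x'-n_x}\Big(1+\frac1T\Big)^{n_x''+n_x},$$
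with $\Omega^\circ=0$ if some $n_x'<n_x$.

**Proposition 3.** *In this setting, suppose Assumption 1 holds, $|g|\le1$, $\rho_a\ge\underline\rho>1/(T+1)$, and $\lambda_Z(X=x)\ge k_0$ for all $x$. Then*
$$\big|E[Y\Omega^\circ\mid A=a,W]-\psi(a,*\mid W)\big|\le p\exp\Big\{-k_0\Big(\sqrt{(T+1)\underline\rho}-1\Big)^2\Big\}.$$

Without a common response, $\tau_*$ is therefore identified up to an error that is exponentially small in the expected counts.

### 3.5 Estimation and Inference

Estimation takes three steps. We fit a logistic regression of $A$ on $W$. Within each arm, we fit a logistic regression of the cohort label on $(X,W)$ with offset $-\log T$. We then compute
$$\hat\psi(a,s)=\frac1m\sum_{j=1}^m\frac{1\{A_j=a\}}{\hat e_a(W_j)}\,Y_j\,\hat\Omega_{as,j}.\tag{4}$$

**Proposition 4.** *Fix a law satisfying Assumptions 1 and 2. Suppose $\operatorname{logit}e_1$, $\log\rho_0$, and $\log\rho_1$ are linear in bounded features, with nonsingular information matrices. Then the estimators (4) are jointly asymptotically normal about $\psi(a,s)$ at rate $\sqrt m$. The cluster-level sandwich variance of the stacked estimating equations is consistent.*

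## 4 Limits of Estimation in Large Clusters

The weight (2) has one factor per unit, so it becomes unstable in large clusters. We now determine how much of this instability is unavoidable. For a pair $(a,s)$, put
$$\mu=\rho_a\lambda_Z,\qquad h=\rho_s/\rho_a-1.$$
We measure the strength of differential selection by $\int h^2d\mu$. When treatment only shifts the mean of one normal covariate, this is approximately the cluster size times the squared standardized difference.

Fix $s$, $T$, $\kappa>0$, $c_0\le1/2$, and a positive sequence $\varepsilon_m\to0$. Let $\mathcal P_m$ contain all laws with Euclidean covariates that satisfy Assumptions 1 and 2, have $|g|\le1$, and satisfy, for $a=0,1$ and almost surely,
$$\int h^2d\mu\le\kappa\log m,\qquad \int h^2\big(|h|+|\rho_a-1|\big)\,d\mu\le\varepsilon_m\log m.\tag{5}$$
The second condition says that selection comes from many units who each respond weakly. Define the minimax error
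$$\mathcal E_m=\inf_{\hat\tau}\ \sup_{\mathcal P_m}\ \{E(\hat\tau-\tau_s)^2\}^{1/2},$$
where estimators may use the functions $e_a$ and $\rho_a$. Put
$$\sigma=1+\frac1T=\cosh\eta,\qquad \kappa_0=\frac{\tanh(\eta/2)}{\sigma\eta},\qquad \kappa^*=\frac{2\tanh\eta}{\eta},$$
$$F(w)=w-\eta+\frac{\sinh w\,\sinh(\eta-w)}{\sinh\eta},$$
with $\eta>0$. Let $t>0$ solve $4\sinh^2t=\kappa\,\eta\sinh2\eta$. The values $\kappa_0$ and $\kappa^*$ correspond to $t=\eta/2$ and $t=\eta$.

**Theorem 3.** *Let $s\in\{0,1\}$.*

*(i) If $\kappa<\kappa^*$, then $\mathcal E_m=m^{-\gamma+o(1)}$, where*
$$\gamma=\begin{cases}(1-\sigma\kappa)/2,&\kappa\le\kappa_0,\\[2pt] -F(t)/\eta,&\kappa_0<\kappa<\kappa^*,\end{cases}$$
*and $\gamma>0$. The upper bound also holds for $s=*$.*

*(ii) If $\kappa>\kappa^*$, then $\liminf_m\mathcal E_m>0$.*

*(iii) Suppose the analyst also observes the covariate marginal of each $\lambda_Z$. Then uniformly consistent estimation is possible for $\kappa<2$. It is impossible for $\kappa>2$, even when all clusters share the same $\lambda_Z$.*

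| Earlier cohorts $T$ | 1 | 2 | 5 | 10 | $\lambda_Z$ known |
|---|---|---|---|---|---|
| Worst-case variance of plain weighting vanishes for $\kappa$ below | 0.500 | 0.667 | 0.833 | 0.909 | 1 |
| Sharp threshold | 1.315 | 1.549 | 1.776 | 1.878 | 2 |

Part (iii) is the familiar threshold for importance sampling (Chatterjee and Diaconis, 2018), and it serves as the benchmark. Without an archive, the effect is in general not identified. One earlier cohort gives about two thirds of the range available to an analyst who knows each cluster's expected intake.

For $\kappa\le\kappa_0$, the estimator (4) attains the optimal exponent. For larger $\kappa$, we extend the weight to complex $z$:
$$\Omega(z)=\prod_{i\in R}(1+zh_i)\prod_{i\in R'}\Big(1-\frac{z\rho_{a,i}h_i}{T}\Big),\qquad \hat\Phi(z)=\frac1m\sum_{j}\frac{1\{A_j=a\}}{e_a(W_j)}Y_j\Omega_j(z).$$
Thus $\hat\Phi(1)$ is (4) with known $e_a$ and $\rho$. Write $z=\sinh w/\sinh t$ with $\operatorname{Re}w>0$, and let $\Gamma_r$ be the ellipse $\operatorname{Re}w=r$, traversed counterclockwise. Put $\Lambda(z)=\exp\{\lfloor\eta^{-1}\log m\rfloor F(w)\}$. The optimal exponent is attained by
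$$\tilde\psi(a,s)=\operatorname{Re}\frac1{2\pi i}\oint_{\Gamma_{\eta/2}}\frac{\Lambda(1)}{\Lambda(z)}\,\frac{\hat\Phi(z)}{1-z}\,dz.\tag{6}$$
This is still a weighted sum of the cluster outcomes.

The next proposition covers estimated weights. It also shows that the logarithmic limit can be exceeded when peer effects are restricted.

**Proposition 5.** *(i) In the setting of Theorem 3(i), replace $e_a,\rho_a,\rho_s$ by working functions $\tilde e_a,\tilde\rho_a,\tilde\rho_s$, fixed or fitted on separate clusters. Suppose the true and working $\rho$'s lie in $[1/2,2]$. Suppose also that $|e_a/\tilde e_a-1|\le\zeta$ and $\int(\tilde\rho_r-\rho_r)^2d\lambda_Z\le\zeta^2$ for $r=a,s$, where $\zeta^2\log m\le1$. Then the root mean squared error is at most $m^{-\gamma+o(1)}+O(\zeta\sqrt{\log m})$.*

*(ii) Under Assumptions 1 and 2, let $g$ be the average of a kernel $f(a,Z,\cdot)\in[-1,1]$ over all $d$-tuples of distinct units, with $g=0$ if $|R|<d$. Suppose $|h|\le\epsilon<1/2$ and $\int h^2(1+\rho_a/T)\,d\mu\le\Delta$. Then the degree-$r$ Taylor polynomial of $\hat\Phi$ at $0$, evaluated at $1$, estimates $\psi(a,s)$ with root mean squared error at most*
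$$\frac{2\cdot9^d(2\epsilon)^{r+1}}{1-2\epsilon}+\Big(\frac1{c_0m}\sum_{l\le r}\frac{\Delta^l}{l!}\Big)^{1/2}.$$

## 5 Discussion

When units choose clusters using unmeasured quality, comparing clusters of similar composition does not in general recover the direct effect. Covariate records from one earlier cohort do recover it, whatever the form of the peer effects. Investigators who suspect differential selection should obtain these records, even if earlier outcomes are unavailable.

Our assumptions are not weaker than those of Ye et al. (2022) in every respect. We replace their restrictions on outcomes and interference with a model for enrollment, and only the implications of that model for measured covariates can be checked. We also require unconfounded treatment assignment, and that the earlier cohort does not affect the later cohort's outcomes given the cluster's state. Theorem 3 is asymptotic and determines the error up to a factor $m^{o(1)}$. Finite-sample performance, consistency at $\kappa=\kappa^*$, and rates under the proxy model remain open.

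## References

Aizenberg, L. (1993). *Carleman's Formulas in Complex Analysis*. Kluwer.

Altonji, J. G. and Mansfield, R. K. (2018). Estimating group effects using averages of observables to control for sorting on unobservables. *American Economic Review*, 108.

Arkhangelsky, D. and Imbens, G. W. (2022). Doubly robust identification for causal panel data models. *Econometrics Journal*, 25.

Batenkov, D., Demanet, L., and Mhaskar, H. N. (2019). Stable soft extrapolation of entire functions. *Inverse Problems*, 35.

Ben-Michael, E., Page, L., and Keele, L. (2023). Approximate balancing weights for clustered observational study designs. arXiv:2301.05275.

Chatterjee, S. and Diaconis, P. (2018). The sample size required in importance sampling. *Annals of Applied Probability*, 28.

Chernozhukov, V., Fernández-Val, I., Hahn, J., and Newey, W. (2013). Average and quantile effects in nonseparable panel models. *Econometrica*, 81.

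Cui, Y., Pu, H., Shi, X., Miao, W., and Tchetgen Tchetgen, E. (2024). Semiparametric proximal causal inference. *Journal of the American Statistical Association*, 119.

Ding, P. and VanderWeele, T. J. (2016). Sharp sensitivity bounds for mediation under unmeasured mediator-outcome confounding. *Biometrika*, 103.

Dukes, O., Shpitser, I., and Tchetgen Tchetgen, E. (2023). Proximal mediation analysis. *Biometrika*, 110.

Good, I. J. and Toulmin, G. H. (1956). The number of new species, and the increase in population coverage, when a sample is increased. *Biometrika*, 43.

Hong, G. (2010). Ratio of mediator probability weighting for estimating natural direct and indirect effects. *JSM Proceedings*. arXiv:2506.03284.

Hoxby, C. (2000). Peer effects in the classroom: Learning from gender and race variation. NBER Working Paper 7867.

Huang, M., Ben-Michael, E., McHugh, M., and Keele, L. (2025). Sensitivity analysis for clustered observational studies with an application to the effectiveness of Magnet nursing hospitals. arXiv:2504.21617.

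Indritz, J. (1961). An inequality for Hermite polynomials. *Proceedings of the American Mathematical Society*, 12.

Kim, A. K. H. (2014). Minimax bounds for estimation of normal mixtures. *Bernoulli*, 20.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge University Press.

Murray, I., Ghahramani, Z., and MacKay, D. J. C. (2006). MCMC for doubly-intractable distributions. *Proceedings of UAI*.

Ogburn, E. L. and VanderWeele, T. J. (2014). Causal diagrams for interference. *Statistical Science*, 29.

Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

Rosenbaum, P. R. (2006). Differential effects and generic biases in observational studies. *Biometrika*, 93.

Strezhnev, A. (2026). Omitted variable bias sensitivity analysis with clustered treatment assignment. arXiv:2607.13334.

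Sun, B. and Ye, T. (2023). Semiparametric causal mediation analysis with unmeasured mediator-outcome confounding. *Statistica Sinica*, 33.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Ye, T., Westling, T., Page, L., and Keele, L. (2022). Nonparametric identification of causal effects in clustered observational studies with differential selection. arXiv:2206.10364.

# Supplementary Material

## S1 Technical Proofs

We use the marking theorem and three standard facts about a Poisson process $N$ with finite intensity $\mu$ (Last and Penrose, 2017).

- **(P1)** For integrable complex $f$, $E\prod_{i\in N}f_i=\exp\int(f-1)\,d\mu$.
- **(P2)** For integrable $f\ge0$, the Poisson law with intensity $f\mu$ has density $\prod_{i\in N}f_i\cdot\exp\{-\int(f-1)\,d\mu\}$ relative to the law of $N$.
- **(P3)** $E\sum_{y\in N}f(y,N\setminus y)=\int Ef(y,N)\,\mu(dy)$ for bounded $f$.

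Throughout, $\Xi$ is uniform on $[-1,1]$ and independent of everything else. Thus $E\operatorname{sign}(y-\Xi)=y$ for $|y|\le1$.

### S1.1 Proof of Proposition 1

Let $E_a$ denote expectation given $(A=a,W)$, and let $\Pi=\prod_{i\in R}\rho_{s,i}/\rho_{a,i}$. By Assumption 1 and (P2), the law of $(Z,R)$ given $(A=s,W)$ has density $\Pi e^{-D}$ relative to its law given $(A=a,W)$. Hence
$$\psi(a,s\mid W)=E_a[Y\Pi e^{-D}],\qquad \psi_{\rm adj}(a,s\mid W)=E_a[E_a(Y\mid R^X)\,\Pi e^{-D}].$$
The difference is $E_a[\Pi\operatorname{Cov}_a(Y,e^{-D}\mid R^X)]$, which proves (i).

For (ii), let $f=c\{e^{-D}-E_a(e^{-D}\mid R^X)\}$. Since $D$ is bounded, we can choose $c>0$ with $|f|\le1$. Set $g_\pm(a,\cdot)=\operatorname{sign}(\pm f-\Xi)$ and $g_\pm(s,\cdot)=0$. Under either sign, $Y$ is a fair coin given $(A=a,W,R^X)$, so the observed laws agree. However,
$$\psi(a,s\mid W)=\pm c\,E_a[\Pi\operatorname{Var}_a(e^{-D}\mid R^X)].$$
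The empty roster has positive probability for every $Z$. On that event, the conditional law of $Z$ is therefore equivalent to its law given $W$. (The same holds for almost every roster if the covariate marginals of the $\lambda_Z$ have positive densities relative to a common measure.) So the conditional variance is positive with positive probability. ∎

### S1.2 Proof of Theorem 1

Condition on $Z$ and $A=a$. Take a Poisson process with intensity $(\rho_a+T)\lambda_Z$, and label its points "current" independently with probability $\rho_a/(\rho_a+T)$. By the marking theorem, this has the law of $(R,R')$. This proves (i).

For (ii), (P1) shows that the second product in (2) has mean $e^{-D}$, where $D=\int(\rho_s-\rho_a)\,d\lambda_Z$. That product is independent of $R$. By (P2),
$$E[Y\Omega_{as}\mid Z,A=a]=E\Big[g(a,R(a),Z)\,e^{-D}\prod_{i\in R(a)}\frac{\rho_{s,i}}{\rho_{a,i}}\ \Big|\ Z\Big]=E[g(a,R(s),Z)\mid Z].$$
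The same calculation with absolute values shows that $E[|Y\Omega_{as}|\mid Z,A=a]$ is bounded.

Averaging over $Z$ and using $A\perp Z\mid W$ gives (iii). The numerator of (1) equals $\sum_{s=0,1}E[e_s(W)\{\psi(1,s\mid W)-\psi(0,s\mid W)\}]$. ∎

### S1.3 Proof of Theorem 2

By the marking theorem, the rosters with proxies attached are again independent Poisson processes. For $r\in\{0,1,*\}$,
$$M_r(q,\ell)=E\int(Kq)\,\rho_r\,\ell(x,W,R')\,d\lambda_Z.$$
For $r=0,1$, this follows from Assumption 1 and the conditional independence of $R$ and $R'$. For $r=*$, it is (P3).

The functions in Assumption 3(ii) therefore solve (3). Conversely, by Assumption 3(iii), every bounded solution has $Kq=\rho_s/\rho_a$ and $Kq'=\rho_s-\rho_a$ almost everywhere. Given $(Z,A,R,R')$, the outcome is fixed and the proxies are independent. The product weight thus has conditional mean $\Omega_{as}$, evaluated at the latent $\rho$'s. The proof of Theorem 1(ii) did not require the arguments of $\rho$ to be measured, so it applies here. The weight is integrable because $q$, $q'$, and the total intensities are bounded. ∎

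To verify the finite example, note that linear independence makes $K$ surjective, which gives Assumption 3(ii). Given $\varphi$, choose a bounded $q$ with $Kq=\varphi$. Take $\ell=1\{X=x,W=w\}\,T^{-1}\sum_{i\in R':X_i=x}q_i$, which is allowed by truncation and dominated convergence. This gives
$$E\Big[1\{W=w\}\Big\{\sum_{u^\circ}\varphi(x,u^\circ,w)\,\lambda_Z(x,u^\circ)\Big\}^2\Big]=0.$$
The second rank condition then forces $\varphi(x,\cdot,w)=0$.

### S1.4 Proof of Proposition 2

Given $(Z,A=a)$, the pair $(R,R')$ has density $r_a(R)/C_Z$ relative to $\nu_Z\otimes\nu_Z$, where $C_Z=\int r_a\,d\nu_Z$. Multiplying by $r_a(R')/r_a(R)$ gives $r_a(R')/C_Z$. This is the law of the swapped pair, and its first coordinate has law $\nu_Z$. Averaging over $Z$ proves the formula. The ratio depends only on observed variables, so it remains the density ratio after $Z$ and the unmeasured traits are integrated out. ∎

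### S1.5 Proof of Proposition 3

Condition on $(Z,A=a,R)$ and fix $x$. Write $\lambda_x=\lambda_Z(X=x)$ and $\mu_x=\rho_a\lambda_x$, and drop the subscript on the counts. Summing the Poisson series gives
$$E\frac{n'!\,(1-1/T)^{n'-n}\,1\{n'\ge n\}}{(n'-n)!}=(T\lambda_x)^ne^{-\lambda_x},$$
$$E\frac{n''!\,(1+1/T)^{n''+n}}{(n''+n)!}=(T\mu_x)^{-n}e^{\mu_x}P(N_x\ge n),$$
where $N_x$ is Poisson with mean $(T+1)\mu_x$. So the conditional mean of $\Omega^\circ$ is the likelihood ratio of $R(*)$ to $R(a)$, multiplied by $\prod_xP(N_x\ge n_x)$.

Given $Z$, the error is therefore at most $\sum_xP(N_x<N_x^*)$, where $N_x^*$ is an independent Poisson variable with mean $\lambda_x$. Chernoff's inequality bounds each term by $\exp\{-(\sqrt{(T+1)\mu_x}-\sqrt{\lambda_x})^2\}$. ∎

### S1.6 Proof of Proposition 4

The logistic log-likelihoods are concave. They are correctly specified by Assumption 1 and Theorem 1(i), so the coefficient estimates are consistent. Near the true parameter, the stacked estimating functions and their first two derivatives are bounded by $C^{1+|R|+|R'|}$, which has moments of all orders. The uniform law of large numbers gives consistency of (4) and of the sandwich matrices. The expected Jacobian is block triangular and nonsingular. Asymptotic normality now follows from the theorem for consistent roots of twice-differentiable, dominated estimating equations (van der Vaart, 1998, Theorem 5.41). ∎

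### S1.7 Proof of Theorem 3: Upper Bound

It suffices to estimate each $\psi(a,s)$. Let $L=\log m$, $z=x+iy$, and $\Phi(z)=E\hat\Phi(z)$. By Theorem 1, $\Phi(1)=\psi(a,s)$. All $o(1)$ terms are uniform over $\mathcal P_m$ and over bounded sets of $z$.

**Step 1: variance.** Apply (P1) to both rosters. The terms linear in $z$ cancel, leaving
$$E[\Omega(z)\Omega(z')\mid Z,A=a]=\exp\Big\{zz'\int h^2(1+\rho_a/T)\,d\mu\Big\}.\tag{S1}$$
Taking $z'=\bar z$ and using (5),
$$\{E|\hat\Phi(z)-\Phi(z)|^2\}^{1/2}\le m^{-1/2+\sigma\kappa|z|^2/2+o(1)}.\tag{S2}$$
At $z=1$, this proves the upper bound for $\kappa\le\kappa_0$.

**Step 2: growth of $\Phi$.** For every complex $\omega$,
$$|1+\omega|-1-\operatorname{Re}\omega\le\tfrac12(\operatorname{Im}\omega)^2+8|\omega|^3.$$
Indeed, if $|\omega|\le1/2$, the left side is at most $(\operatorname{Im}\omega)^2/\{2(1+\operatorname{Re}\omega)\}$. Otherwise it is at most $2|\omega|\le8|\omega|^3$.

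The archive factor in $\Omega(z)$ has conditional mean $\exp(-z\int h\,d\mu)$. Since $|g|\le1$, (P1) and (5) give
$$|\Phi(z)|\le E\exp\int\big(|1+zh|-1-xh\big)\,d\mu\le m^{\kappa y^2/2+o(1)}.\tag{S3}$$

**Step 3: the two ellipses.** Let $\kappa_0<\kappa<\kappa^*$, so that $\eta/2<t<\eta$. The map $w\mapsto\sinh w$ is conformal from $\{\operatorname{Re}w>0\}$, taken modulo $2\pi i$, onto $\mathbb C\setminus[-i,i]$. Also $F(w+2\pi i)=F(w)+2\pi i$. Hence $\Lambda$ is single-valued, holomorphic, and zero-free on a neighborhood of the closed ring between $\Gamma_{\eta/2}$ and $\Gamma_\eta$. On that ring, $|\Lambda|=m^{\operatorname{Re}F/\eta+o(1)}$. The point $z=1$, where $w=t$, is interior to it.

Use $2\sinh w\sinh(\eta-w)=\cosh\eta-\cosh(2w-\eta)$ and the definition of $t$. At $w=\eta+i\phi$,
$$\frac{\operatorname{Re}F}{\eta}=\frac{\coth\eta\,\sin^2\phi}{\eta}=\frac{\kappa y^2}{2}.$$
At $w=\eta/2+i\phi$,
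$$\frac{\operatorname{Re}F}{\eta}=-\frac12+\frac{\cosh\eta-\cos2\phi}{2\eta\sinh\eta}=-\frac12+\frac{\sigma\kappa|z|^2}{2}.$$
By (S3), $|\Phi/\Lambda|\le m^{o(1)}$ on $\Gamma_\eta$. By (S2), $\hat\Phi/\Lambda$ has standard deviation at most $m^{o(1)}$ on $\Gamma_{\eta/2}$.

**Step 4: conclusion.** Apply Cauchy's formula on the ring to $\hat\Phi/\Lambda$ and take expectations:
$$\psi(a,s)-E\tilde\psi(a,s)=\operatorname{Re}\frac1{2\pi i}\oint_{\Gamma_\eta}\frac{\Lambda(1)}{\Lambda(z)}\frac{\Phi(z)}{z-1}\,dz.$$
By Step 3, this bias is at most $|\Lambda(1)|m^{o(1)}=m^{F(t)/\eta+o(1)}$ in absolute value. Minkowski's inequality applied to (6) gives the same bound for the standard deviation. Finally, $F(\eta)=0$ and $F'(t)=1-\sinh(2t-\eta)/\sinh\eta>0$ for $t<\eta$. Hence $\gamma>0$. ∎

### S1.8 Proof of Theorem 3: Lower Bounds and Part (iii)

By relabeling the arms, we may take $s=1$. Fix $\kappa'<\kappa$ and $T'>T$. In Steps 1–5, the quantities $\sigma,\eta,F,\kappa_0,\kappa^*$ are computed from $T'$.

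**Step 1: two laws.** Put
$$\beta=\varepsilon_m^2,\qquad \delta=\sqrt{\kappa'L},\qquad k=\delta^2/\beta^2,\qquad v=\beta/L.$$
Then $k/L\to\infty$ and $kv\to\infty$. Take no $W$ or $U$, and let $e_a=1/2$. Let $Z=(Q,\Xi)$ with $Q\sim N(0,v)$, and set
$$\lambda_Z=k\,N(Q,1),\qquad\rho_0=1,\qquad\rho_1(x)=e^{\beta x-\beta^2/2}.$$
For a nonempty roster, let $S=|R|^{-1/2}\sum_{i\in R}(X_i-Q)$. Given $G:\mathbb R\to[-1,1]$, define
$$g_\pm(0,R,Z)=\operatorname{sign}\{\pm G(S)-\Xi\},\qquad g_\pm(1,\cdot)=0,$$
with $G(S)$ read as $0$ for the empty roster.

We check (5). For $a=1$ we have $h=0$. For $a=0$, uniformly over $|Q|\le\beta^{1/4}$,
$$\int h^2d\mu=k\{(e^{\beta Q}-1)^2+e^{2\beta Q}(e^{\beta^2}-1)\}=(1+o(1))\kappa'L,$$
$$\int|h|^3d\mu=O(k\beta^3)=o(\varepsilon_mL).$$
Moreover, $P(|Q|>\beta^{1/4})\le2e^{-L/(2\sqrt\beta)}$, which is smaller than every power of $1/m$. Resetting $Q$ to $0$ on that event puts both laws in $\mathcal P_m$ for large $m$. It changes $\tau_1$, and the law of the whole sample in total variation, by less than every power of $1/m$. We may therefore calculate with the untruncated $Q$.

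Let $\Psi(z)=EG(z+N(0,1))$. Given $Q$, the roster $R(1)$ has Poisson size with mean $ke^{\beta Q}$, and its covariates are independent $N(Q+\beta,1)$ variables. So
$$\tau_1=\mp E\big[\Psi(\beta|R(1)|^{1/2})\,1\{|R(1)|>0\}\big].\tag{S4}$$
Also $\beta|R(1)|^{1/2}=\delta e^{\beta Q/2}+O_P(\beta)=\delta+o_P(1)$.

**Step 2: distance between the laws.** The two laws differ only in the outcomes of control clusters. There $Y\in\{-1,1\}$ has conditional mean $\pm M$, where $M=E[G(S)\mid R,R',A=0]$.

In a control cluster, the sizes $|R|$ and $|R'|$ are independent of $Q$. Given the sizes, $S$ is standard normal and jointly Gaussian with the covariates. Its variance given the covariates is $|R|/(|R|+|R'|+1/v)$. Let $S'$ be a conditionally independent copy of $S$ given the covariates. Then
$$E[M^2\mid\text{sizes}]=E[G(S)G(S')\mid\text{sizes}],$$
where $(S,S')$ is standard bivariate normal with correlation $\varrho=1-|R|/(|R|+|R'|+1/v)$.

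Expanding $G$ in Hermite polynomials writes this expectation as a power series in $\varrho$ with nonnegative coefficients. It is therefore nondecreasing in $\varrho\ge0$. By Poisson tail bounds, $\varrho\le T'/(1+T')=1/\sigma$ except with probability $O(e^{-ck})$ for some $c>0$. Define $B(G,\tilde G)=EG(S)\tilde G(S')$ at correlation $1/\sigma$. Then
$$EM^2\le B(G,G)+o(1/m).$$

Suppose $B(G,G)\le1/m$. For large $m$, the Hellinger affinity of one cluster is
$$\tfrac12+\tfrac12E\sqrt{1-M^2}\ge1-1/m.$$
The affinity of the sample is then at least $1/4$. By Le Cam's two-point inequality, $\mathcal E_m$ is at least a positive constant times the absolute value of (S4), less the negligible truncation error. It remains to choose $G$.

**Step 3: Hermite functions.** Let $b=\coth\eta$ and
$$G_n(x)=(2^nn!)^{-1/2}H_n(\sqrt b\,x)\,e^{-bx^2/2},$$
where $H_n$ is the physicists' Hermite polynomial. The inequality of Indritz (1961) states that $|G_n|\le1$. The generating function is
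$$J(\xi,x)=\sum_nG_n(x)\frac{\xi^n}{\sqrt{n!}}=\exp\big(\sqrt{2b}\,\xi x-\xi^2/2-bx^2/2\big).$$

At correlation $1/\sigma$, the variables $(S\pm S')/\sqrt2$ are independent with variances $1\pm1/\sigma$. We have $b(1+1/\sigma)=\coth(\eta/2)$ and $b(1-1/\sigma)=\tanh(\eta/2)$. With $p_\pm=(1\pm e^{-\eta})/2$, two Gaussian integrals give
$$EJ(\xi,S)J(\xi',S')=\sqrt{p_+p_-}\,\exp\Big\{\frac{p_+(\xi+\xi')^2+p_-(\xi-\xi')^2-\xi^2-\xi'^2}2\Big\}=\sqrt{p_+p_-}\,\exp(e^{-\eta}\xi\xi').$$
Comparing coefficients,
$$B(G_n,G_l)=\sqrt{p_+p_-}\;e^{-n\eta}\,1\{n=l\}.\tag{S5}$$

A third Gaussian integral gives
$$EJ(\xi,z+S)=(1+b)^{-1/2}\exp\Big\{\frac{e^{-2\eta}\xi^2}2+e^{-\eta}\sqrt{\sinh2\eta}\;\xi z-\frac{(1+e^{-2\eta})z^2}4\Big\}.$$
Hence $\Psi_n(z)=EG_n(z+S)$ satisfies
$$\Psi_n(z)=\frac{\sqrt{n!}\;e^{-n\eta-(1+e^{-2\eta})z^2/4}}{\sqrt{1+b}}\sum_{j\le n/2}\frac{(z\sqrt{\sinh2\eta})^{n-2j}}{2^j\,j!\,(n-2j)!}.$$
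Every term is nonnegative for $z\ge0$.

Fix $t>0$ and suppose $z\sqrt{\sinh2\eta}=(2+o(1))\sqrt n\sinh t$ as $n\to\infty$. Keep only the term $j=\lfloor\theta n/2\rfloor$, with $\theta=e^{-2t}$. By Stirling's formula,
$$\frac{\log\Psi_n(z)}n\ge-\eta-\frac12+\frac\theta2(1-\log\theta)+(1-\theta)\Big(1+\log\frac{2\sinh t}{1-\theta}\Big)-\frac{e^{-\eta}\sinh^2t}{\sinh\eta}-o(1).$$
Now $1-\theta=2e^{-t}\sinh t$ and $e^{-t}\sinh\eta-e^{-\eta}\sinh t=\sinh(\eta-t)$. The right side therefore equals $F(t)-o(1)$, so
$$\Psi_n(z)\ge e^{nF(t)-o(n)}.\tag{S6}$$

**Step 4: proof of (i).** Choose $\alpha\in(0,1/\eta]$ and $t>0$ with $4\alpha\sinh^2t=\kappa'\sinh2\eta$. Put $n=\lfloor\alpha L\rfloor$ and $G=m^{-1/2}e^{n\eta/2}G_n$. Then $|G|\le1$, and $B(G,G)\le1/m$ by (S5). By (S4), (S6), and the nonnegativity of $\Psi_n$ on $[0,\infty)$,
$$\mathcal E_m\ge m^{-1/2+\alpha\{\eta/2+F(t)\}-o(1)}.$$
If $\kappa'\le\kappa_0$, take $t=\eta/2$. Then $\alpha\le1/\eta$ and the exponent is $-(1-\sigma\kappa')/2$. If $\kappa'>\kappa_0$, take $\alpha=1/\eta$. Then the exponent is $F(t)/\eta$. These expressions are continuous in $(\kappa',T')$ and agree at $\kappa_0$. Letting $\kappa'\uparrow\kappa$ and $T'\downarrow T$ gives $\mathcal E_m\ge m^{-\gamma-o(1)}$.

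**Step 5: proof of (ii).** By continuity, we can choose $\kappa'$ and $T'$ with $\kappa'>\kappa^*$. Setting $\xi=\delta\sqrt{b/2}$ in the generating function gives
$$e^{-b(x-\delta)^2/2}=\sum_l\sqrt{\pi_l}\,G_l(x),$$
where the $\pi_l$ are Poisson probabilities with mean $b\delta^2/2=(\kappa'/\kappa^*)L/\eta$. Let $n=\lceil L/\eta\rceil$. By the Cauchy–Schwarz and Chernoff inequalities,
$$\sum_{l<n}\sqrt{\pi_l}\le\Big(n\sum_{l<n}\pi_l\Big)^{1/2}\to0.$$

Take $G=\frac12\sum_{l\ge n}\sqrt{\pi_l}\,G_l$. Then $G(x)=\frac12e^{-b(x-\delta)^2/2}+o(1)$ uniformly in $x$, so $|G|\le1$ for large $m$. By (S5), $B(G,G)\le e^{-n\eta}\le1/m$. By bounded convergence, the absolute value of (S4) tends to $\frac12(1+b)^{-1/2}>0$. This proves (ii).

**Step 6: proof of (iii).** An analyst who knows the covariate marginal of $\lambda_Z$ can simulate an archive of any length. The threshold $\kappa^*$ tends to $2$ as $T\to\infty$, so (i) gives consistency for $\kappa<2$.

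For $\kappa>\kappa'>2$, use Step 1 with $Q\equiv0$ and $G=1\{x>\delta-1\}$. Now $M=G(S)$, and $EM^2\le e^{-(\delta-1)^2/2}=o(1/m)$. The absolute value of (S4) tends to $P(N(0,1)>-1)$. The two-point argument of Step 2 completes the proof. ∎

### S1.9 Proof of Proposition 5

(i) Put $\tilde h=\tilde\rho_s/\tilde\rho_a-1$ and $\tilde d=\tilde\rho_s-\tilde\rho_a$. The differences $\tilde h-h$ and $\tilde d-\rho_ah$ are bounded and have $L^2(\lambda_Z)$ norm $O(\zeta)$. By (5), both $\int\tilde h^2d\mu$ and $\int\tilde d^2d\lambda_Z$ are at most $(\kappa+o(1))L$, and $\int|\tilde h|^3d\mu=o(L)$. The linear terms that cancelled in (S1) now leave the remainder
$$\iota=\int\tilde h\,d\mu-\int\tilde d\,d\lambda_Z=\int\tilde h\,(\rho_a-\tilde\rho_a)\,d\lambda_Z=O(\zeta\sqrt L).$$
This multiplies the bounds (S2) and (S3) by bounded factors. Section S1.7 therefore shows that the working value of $\Phi(1)$ is estimated with error at most $m^{-\gamma+o(1)}$.

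That value is $E[(e_a/\tilde e_a)\,e^\iota\,g(a,\tilde R,Z)]$, where $\tilde R$ has intensity $(1+\tilde h)\mu$. By (P1) and (P2), the conditional chi-squared divergence of $\tilde R$ from $R(s)$ is
$$\exp\Big\{\int\frac{(\tilde h-h)^2}{1+h}\,d\mu\Big\}-1=O(\zeta^2).$$
So the working value differs from $\psi(a,s)$ by $O(\zeta\sqrt L)$.

(ii) By (S1), the Taylor coefficients of $\Omega(z)$ are conditionally orthogonal, and the $l$th has second moment at most $\Delta^l/l!$. This gives the variance term.

For the bias, condition on $Z$. Let $k>0$ be the mass of $\mu$, let $\mu_z=(1+zh)\mu$, and let $k_z$ be the mass of $\mu_z$. Summing over roster sizes,
$$E[Y\Omega(z)\mid Z,A=a]=\Big(1-e^{-k_z}\sum_{n<d}\frac{k_z^n}{n!}\Big)\,k_z^{-d}\int f\,d\mu_z^{\otimes d}.$$
For $|z|\le1/(2\epsilon)$, we have $\operatorname{Re}k_z\ge k/2$, and $\mu_z$ has total variation at most $3k/2$. The first factor therefore has modulus at most $1+3^d$, and the rest has modulus at most $3^d$. The left side is an entire function of $z$. By Cauchy's estimate, its $l$th Taylor coefficient is at most $2\cdot9^d(2\epsilon)^l$ in modulus. Summing over $l>r$ gives the bias term. ∎
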